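\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\fm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\begin{document}

\title[Alternating matrices and completely faithful modules]
{Alternating matrices and completely faithful Iwasawa modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=H\times\Zp$, where $H$ is a torsionfree compact $p$-adic analytic
group with semisimple Lie algebra. We give a short, elementary proof of
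Ardakov's theorem that central torsion is the only obstruction to complete
faithfulness for finitely generated torsion $\Lambda_G$-modules without
pseudo-null submodules. The theorem of Ardakov, Wei and Zhang on reflexive
ideals, which underlies the original proof, is not assumed: we prove what is
needed directly. The argument works for all primes, and the Lie algebra need
not be split.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Iwasawa algebras and Selmer groups}
Fix a prime $p$. For a compact $p$-adic analytic group $G$, write
\[\Lambda_G:=\Zp[[G]]\quad\mbox{and}\quad
\Omega_G:=\Fp[[G]]=\Lambda_G/p\Lambda_G\]
for its completed group algebras. Coates, Schneider and Sujatha \cite{CSS}
developed a structure theory for torsion $\Lambda_G$-modules up to
pseudo-isomorphism. Their main example is the dual Selmer group of an elliptic
curve without complex multiplication over its field of $p$-power division
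points, for which $G$ is open in $\GL_2(\Zp)$. They asked whether this module
has central torsion, and whether it is completely faithful. A theorem of
Ardakov \cite{Ar} links the two questions, and our aim is to give a simpler
proof of it.

\subsection{Completely faithful modules}\label{Main}
Let $q:\mathcal{M}\to\mathcal{M}/\mathcal{C}$ be the quotient functor from
finitely generated $\Lambda_G$-modules to their quotient by the pseudo-null
ones. For an object $B$ of $\mathcal{M}/\mathcal{C}$, the ideal $\Ann(B)$ is
the sum of the annihilators of all modules $N$ with $q(N)\cong B$. An object
is \emph{completely faithful} when each of its non-zero subquotients $B$ has
$\Ann(B)=0$.

\begin{thm}
Let $G=H\times Z$, where $Z\cong\Zp$ and $H$ is a torsionfree compact $p$-adic
analytic group with semisimple Lie algebra.
\begin{enumerate}[{(}a{)}]
\item The ring $\Lambda_G$ is a maximal order.
\item Suppose that $M$ is a finitely generated torsion $\Lambda_G$-module whose
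only pseudo-null submodule is zero. Then $q(M)$ is completely faithful
precisely when $M$ is $\Lambda_Z$-torsionfree.
\end{enumerate}
\end{thm}

When $p\geq5$ and the Lie algebra is split, this is \cite[Theorem 1.3]{Ar}. We
prove it in \S\ref{Proof}.

\subsection{Two-sided ideals}\label{Factor}
Both parts follow quickly from a single statement about ideals. The notation
$J^{-1}$ is recalled in \S\ref{Inv}.

\begin{thm}
Let $H$ be as above and let $G=H\times Z$, where $Z$ is either trivial or
isomorphic to $\Zp$. Every non-zero two-sided ideal of $\Lambda_G$ can be
written as $fJ$, where $f\in\Lambda_Z$ and $J$ is a two-sided ideal with
$J^{-1}=\Lambda_G$.
\end{thm}

This is proved in \S\ref{ProofFactor}. It also yields the other results of
\cite{Ar}, on prime c-ideals and on the centre of the skewfield of fractions
of $\Lambda_H$; see \S\ref{Primes}.

\subsection{Earlier work}
The proof in \cite{Ar} forms an Ore localisation of $\Omega_G$ and identifies
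a completion of it with $K[[H]]$, where $K=\Fp((z))$. It then applies the
theorem of Ardakov, Wei and Zhang that $K[[H]]$ has no non-trivial reflexive
ideals, and concludes using a computation of the centre of $\Lambda_H$,
Asano's ideal theory and Chamarie's decomposition theorem. Csige \cite{Cs}
treats $Z\cong\Zp^n$ along the same lines.

Most of the difficulty lies in the theorem on reflexive ideals. Its proof
occupies the two papers \cite{AWZ1,AWZ2}, and uses Frobenius pairs,
microlocalisation and the structure of Chevalley Lie algebras modulo $p$. The
case of $\mathfrak{sl}_n$ with $p\mid n$ needs a separate argument, which is
sketched in \cite[\S4]{AWZ2}. Ardakov and Wadsley \cite{AW} later obtained
stronger bounds on the heights of ideals, again by microlocalisation. None of
the results just mentioned is used below. The standard facts that we do use
are listed in \S\ref{Prelim}.

\subsection{The method}
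In \S\ref{ModP} we work modulo $p$. We take a minimal closed subgroup $N$
supporting an element of low degree in a given reflexive ideal. If $N$ is not
central, an invariant form on the Lie algebra gives a non-zero
\emph{alternating} matrix of characters of $N$, and a lemma on alternating
matrices allows us to replace $N$ by the kernel of one of them. The form is
only required to be non-degenerate over $\Qp$, so no prime is exceptional. In
\S\ref{Lift} we pass to characteristic zero by observing that the bimodule
endomorphisms of $I^{-1}/\Lambda$ form a finitely generated $\Zp$-module, into
which $\Zp[[z]]$ cannot embed.

Several ideas are borrowed. Conjugating by high $p$-power elements in order to
descend to smaller subgroups is the strategy of \cite{AWZ1}. Moore
determinants, and the use of an invariant form (there taken modulo $p$) to
dispose of their linear factors, come from \cite[\S1 and \S3.3]{AWZ2}. The
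operators $\partial_\chi$, and the approximation of an automorphism by such
operators, are taken from Ardakov's work on Mahler expansions \cite{Ar2}.
Lemma \ref{Irred} is proved as in \cite{Ar}.

\section{Preliminaries}\label{Prelim}

Unless we say otherwise, modules are right modules and ideals are two-sided.
The anti-automorphism $g\mapsto g^{-1}$ of $\Lambda_G$ interchanges left and
right.

\subsection{Inverses of ideals}\label{Inv}
Let $R$ be a Noetherian domain with skewfield of fractions $Q(R)$. For a
non-zero right ideal $I$, put
\[I^{-1}:=\{\theta\in Q(R):\theta I\subseteq R\}.\]
Left multiplication identifies $I^{-1}$ with $\Hom_R(I,R)$. We have
$R\subseteq I^{-1}\subseteq Rx^{-1}$ for $0\neq x\in I$, so $I^{-1}$ is a
finitely generated left $R$-module. It is an $R$-bimodule when $I$ is
two-sided.

\begin{lem}
Let $\pi\neq0$ be a central element of $R$ such that $R/\pi R$ is a domain,
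and let $x\in R\setminus\pi R$. If $\theta\in Q(R)$ satisfies $\theta\pi\in R$
and $\theta x\in R$, then $\theta\in R$.
\end{lem}
\begin{proof}
Since $(\theta\pi)x=\pi(\theta x)\in\pi R$ and $x\notin\pi R$, we have
$\theta\pi\in\pi R$.
\end{proof}

\subsection{Pseudo-null modules and maximal orders}\label{Crit}
A finitely generated $R$-module is \emph{pseudo-null} if
$\Hom_R(N,R)=\Ext^1_R(N,R)=0$ for all of its submodules $N$. We use the
following elementary reformulations of the definitions; see
\cite[Proposition 1.3(a)]{AWZ1} and \cite[Proposition 5.1.4]{MCR}.
\begin{enumerate}[{(}a{)}]
\item A finitely generated torsion module $M$ is pseudo-null if and only if
$\ann(m)^{-1}=R$ for all $m\in M$. In particular, this holds if $M$ is killed
by a non-zero ideal $J$ with $J^{-1}=R$.
\item $R$ is a maximal order if and only if, for every non-zero ideal $I$, each
$\theta\in Q(R)$ with $\theta I\subseteq I$ or $I\theta\subseteq I$ lies in
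$R$.
\end{enumerate}

\subsection{Zero divisors}\label{Dom}
For any compact $p$-adic analytic group $G$, the rings $\Lambda_G$ and
$\Omega_G$ are compact and Noetherian, so their one-sided ideals are closed.
Suppose that $G$ is torsionfree. Then $G$ is pro-$p$, both rings are complete
local rings, and $k[[G]]$ is a domain for every finite field $k$ of
characteristic $p$. The last fact is \cite[Theorem C]{AB} when $k=\Fp$. It is
deduced there from Walker's theorem that a semiprime Noetherian ring of finite
global dimension, which is a field modulo its Jacobson radical, is a domain.
These hypotheses pass from $\Omega_G$ to its separable scalar extension
$k[[G]]$, whose residue field is $k$.

Now let $\mathcal{O}$ be the ring of integers of a finite extension of $\Qp$,
with residue field $k$. A non-zero element of $\mathcal{O}[[G]]$ is a power of
the uniformiser times an element with non-zero image in $k[[G]]$. Hence
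$\mathcal{O}[[G]]$ is a domain, and in particular so is $\Lambda_G$.

\subsection{Uniform groups}\label{Unif}
Let $L$ be a $\Zp$-Lie algebra with basis $e_1,\ldots,e_d$ such that
$[L,L]\subseteq p^2L$. The Campbell--Hausdorff series turns $L$ into a uniform
pro-$p$ group $\Gamma=\exp(L)$, and every compact $p$-adic analytic group has
an open normal subgroup of this form \cite[Corollary 8.34 and \S9.4]{DDMS}.
Conjugation by $h\in\Gamma$ acts on $\Qp L$ as $\Ad(h)=e^{\ad\log h}$. Each
homogeneous term of the Campbell--Hausdorff series maps $L\times L$ into $L$,
so
\begin{equation}\label{CH}
\log(\exp u\cdot\exp v)\equiv u+v \pmod{p^{2t}L}
\qquad\mbox{for } u,v\in p^tL,\ t\geq0.
\end{equation}

Let $\fm$ be the augmentation ideal of $\Omega_\Gamma$. Its powers are open and
form a base of neighbourhoods of zero. Put $g_j=\exp(e_j)$ and $b_j=g_j-1$. By
\cite[Theorem 7.24]{DDMS}, the $\fm$-adic graded ring is a polynomial ring
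\[S:=\gr\Omega_\Gamma=\Fp[X_1,\ldots,X_d],\qquad X_j=\gr b_j.\]
Finally, we need Moore's classical identity: for $t\leq d$, the determinant of
the matrix $(X_j^{p^{i-1}})_{1\leq i,j\leq t}$ is a product of non-zero linear
forms in $X_1,\ldots,X_t$. See \cite{Mo} or \cite[Lemma 1.1]{AWZ2}.

\section{Ideals in characteristic $p$}\label{ModP}

In this section $\Gamma=\exp(L)$ is as in \S\ref{Unif} and
$\Omega=\Omega_\Gamma$. A $d\times d$ matrix $(y_{ij})$ with entries in an
abelian group is \emph{alternating} if $y_{ii}=0$ and $y_{ij}=-y_{ji}$ for all
$i,j$.

\subsection{Alternating matrices}\label{AltS}
We begin with a fact about polynomials.

\begin{lem}
Let $0\neq A\in S$ and let $(Y_{ij})$ be an alternating matrix over $S$. If $A$
divides $\sum_jY_{ij}X_j^{p^r}$ for all $i$ and all large $r$, then $A$ divides
every $Y_{ij}$.
\end{lem}
\begin{proof}
We may assume that $A=F^e$ with $F$ irreducible. All congruences are modulo
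$A$. Suppose that $F$ divides no non-zero linear form in $X_1,\ldots,X_t$. Then
for $T_1,\ldots,T_t\in S$,
\begin{equation}\label{Moore}
\sum_{j\leq t}T_jX_j^{p^r}\equiv0\ \mbox{ for all large }r
\quad\Longrightarrow\quad T_1\equiv\cdots\equiv T_t\equiv0.
\end{equation}
Indeed, $t$ consecutive values of $r$ give a linear system whose determinant is
a power of the Moore determinant. This is prime to $F$, so Cramer's rule
applies.

If $F$ is not a linear form, we finish by taking $t=d$. Otherwise, after
renumbering and scaling, $F=X_d-\sum_{j<d}\lambda_jX_j$ with
$\lambda_j\in\Fp$. Then $X_d^{p^r}\equiv\sum_{j<d}\lambda_jX_j^{p^r}$ once
$p^r\geq e$, and \eqref{Moore} with $t=d-1$ gives
\[Y_{ij}+\lambda_jY_{id}\equiv0\qquad\mbox{for all $i$ and all $j<d$.}\]
Since $Y_{dd}=0$, the case $i=d$ shows that the last row vanishes modulo $A$.
So the last column vanishes too, and therefore so does every entry.
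\end{proof}

\subsection{Lifting to $\Omega$}\label{AltOmega}
Successive approximation gives the version we need.

\begin{lem}
Let $0\neq a\in\Omega$ and let $(y_{ij})$ be an alternating matrix over
$\Omega$. If
\[\sum_jy_{ij}b_j^{p^r}\in a\Omega+\fm^{2p^r}\]
for all $i$ and all large $r$, then every $y_{ij}$ lies in $a\Omega$.
\end{lem}
\begin{proof}
As $a\Omega$ is closed, it suffices to show that $y_{ij}\in a\Omega+\fm^n$ for
all $i,j,n$. This is clear for $n=0$; assume it for some $n$. Subtracting an
alternating matrix over $a\Omega$ affects neither the hypothesis nor the
conclusion, so we may suppose that all $y_{ij}\in\fm^n$. Let $Y_{ij}$ be the
image of $y_{ij}$ in $\fm^n/\fm^{n+1}$ and let $A=\gr a$. Because $S$ is a
domain, $\gr(a\Omega)=AS$. For large $r$ we have $2p^r>n+p^r$, so the hypothesis,
read in degree $n+p^r$, says that $A$ divides $\sum_jY_{ij}X_j^{p^r}$. By Lemma
\ref{AltS}, $A$ divides each $Y_{ij}$. Hence $y_{ij}\in a\Omega+\fm^{n+1}$.
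\end{proof}

\subsection{Conjugation to first order}\label{Conj}
For the rest of this section, assume that $\Qp L$ carries a non-degenerate
symmetric bilinear form which is invariant: $([u,v],w)=(u,[v,w])$.

Given a closed subgroup $N$ of $\Gamma$ and a continuous homomorphism
$\chi:N\to\Fp$, let $\partial_\chi$ be the continuous linear operator on
$\Omega_N$ defined by
\[\partial_\chi(h)=\chi(h)h\qquad\mbox{for }h\in N.\]
If $\chi(h)=1$ and $N'=\ker\chi$, then
$\Omega_N=\bigoplus_{i=0}^{p-1}\Omega_{N'}h^i$ is the decomposition of
$\Omega_N$ into eigenspaces of $\partial_\chi$.

\begin{prop}
Let $N$ be a closed subgroup which is not central in $\Gamma$. There exist
$u_1,\ldots,u_d\in\Qp L$ and a non-zero alternating matrix $(\chi_{ij})$ of
continuous homomorphisms $N\to\Fp$ with the following property. For all $i$ and
all large $r$, the element $\gamma=\exp(p^ru_i)$ of $\Gamma$ satisfies
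\[\gamma x\gamma^{-1}\equiv x+\sum_j\partial_{\chi_{ij}}(x)\,b_j^{p^r}
\pmod{\fm^{2p^r}}\qquad\mbox{for all }x\in\Omega_N.\]
\end{prop}
\begin{proof}
Let $u_1,\ldots,u_d$ be the basis of $\Qp L$ dual to $e_1,\ldots,e_d$, and
define continuous functions $c_{ij}:N\to\Qp$ by
\[[u_i,\log h]=\sum_jc_{ij}(h)e_j.\]
Then $c_{ij}(h)=([u_j,u_i],\log h)$, so $(c_{ij})$ is alternating. These
functions are bounded as $N$ is compact, and are not all zero as $N$ is not
central. After multiplying all the $u_i$ by a common power of $p$, we may
therefore assume that the $c_{ij}$ take values in $\Zp$ and that their
reductions $\chi_{ij}:N\to\Fp$ are not all zero.

Fix $i$. Write $u=u_i$, and for $h\in N$ put
\[w(h):=\Ad(h^{-1})u-u=\sum_{n\geq0}\frac{(-\ad\log h)^n}{(n+1)!}\,[u,\log h].\]
Because $[L,L]\subseteq p^2L$, the terms with $n\geq1$ lie in $pL$. Thus
$w(h)\in L$ and
\[w(h)\equiv\sum_j\chi_{ij}(h)e_j\pmod{pL}.\]
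For the same reason $\Gamma$ acts trivially on $L/pL$. The identity
$w(hh')=\Ad(h'^{-1})w(h)+w(h')$ now shows that each $\chi_{ij}$ is a
homomorphism.

Choose $s\geq0$ with $p^su\in L$, and let $r>2s$. For $h\in N$ we have
$\gamma h\gamma^{-1}=h\delta$, where
\[\delta=(h^{-1}\gamma h)\gamma^{-1}=\exp(p^ru+p^rw(h))\exp(-p^ru).\]
By \eqref{CH} with $t=r-s$, we have $\log\delta\equiv p^rw(h)$ modulo
$p^{r+1}L$. Lift $\chi_{ij}(h)$ to an integer $n_j\geq0$. By \eqref{CH} with
$t=r$,
\[\delta=g_1^{n_1p^r}\cdots g_d^{n_dp^r}\,g^{p^{r+1}}
\qquad\mbox{for some }g\in\Gamma.\]
In $\Omega$ we have $g_j^{p^r}=1+b_j^{p^r}$ and
$g^{p^{r+1}}-1=(g-1)^{p^{r+1}}\in\fm^{2p^r}$. Therefore
\[\delta\equiv1+\sum_j\chi_{ij}(h)b_j^{p^r}\pmod{\fm^{2p^r}}.\]
This proves the congruence for $x=h\in N$. It extends to $\Omega_N$ by
linearity and continuity.
\end{proof}

\subsection{Descent to the centre}\label{Central}
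Here is the main result of this section.

\begin{thm}
Let $C$ be the centre of $\Gamma$ and let $J$ be a non-zero ideal of $\Omega$.
Then $J^{-1}c\subseteq\Omega$ for some non-zero $c\in\Omega_C$.
\end{thm}
\begin{proof}
The set $I=\{x\in\Omega:J^{-1}x\subseteq\Omega\}$ is an ideal containing $J$,
and we must show that $I\cap\Omega_C\neq0$. Choose $n$ with
$I\not\subseteq\fm^n$, and consider the closed subgroups $N$ of $\Gamma$ such
that $\Omega_N$ meets the compact set $I\setminus\fm^n$. For a chain of closed
subgroups $N_\alpha$ we have
$\bigcap\Omega_{N_\alpha}=\Omega_{\bigcap N_\alpha}$, as one sees in each
finite quotient of $\Gamma$. So by compactness and Zorn's Lemma there is a
minimal such $N$. It suffices to show that $N\subseteq C$.

Suppose not, and take $\chi_{ij}$ as in Proposition \ref{Conj}. Let
$x\in I\cap\Omega_N$. Since $I$ is stable under conjugation,
\[\sum_j\partial_{\chi_{ij}}(x)\,b_j^{p^r}\in I+\fm^{2p^r}\]
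for all $i$ and all large $r$. Write an arbitrary $\theta\in J^{-1}$ as
$a^{-1}y$ with $a,y\in\Omega$. Then $yI\subseteq a\Omega$, so Lemma
\ref{AltOmega} applies to the alternating matrix
$(y\,\partial_{\chi_{ij}}(x))$ and gives
$\theta\,\partial_{\chi_{ij}}(x)\in\Omega$. Hence
$\partial_{\chi_{ij}}(x)\in I$.

Choose a non-zero entry $\chi$ of $(\chi_{ij})$, let $N'=\ker\chi$, and pick
$h\in N$ with $\chi(h)=1$. We have shown that $I\cap\Omega_N$ is stable under
$\partial_\chi$. It is therefore the sum of its intersections with the
eigenspaces:
\[I\cap\Omega_N=\bigoplus_{i=0}^{p-1}(I\cap\Omega_{N'})h^i.\]
The right hand side lies in $\fm^n$ by the minimality of $N$, but the left hand
side does not. This is a contradiction.
\end{proof}

\section{Ideals and modules over $\Lambda_G$}\label{Lift}

From here on $G=H\times Z$ is as in Theorem \ref{Factor}. Thus $\Lambda_Z$ is
$\Zp$ or $\Zp[[z]]$, and in either case it is a unique factorisation domain.
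Choose an open normal subgroup $U$ of $H$ of the form described in
\S\ref{Unif}, and put $\Gamma=U\times Z$.

The Killing form on the Lie algebra of $U$ is non-degenerate, and any form on
the Lie algebra of $Z$ is invariant. So Theorem \ref{Central} applies both to
$U$ and to $\Gamma$. The centre of $U$ is torsionfree with zero Lie algebra,
hence trivial, and the centre of $\Gamma$ is $Z$.

\subsection{Bimodule endomorphisms}\label{Finite}
We first apply Theorem \ref{Central} to $U$.

\begin{lem}
Let $R=\Omega_U$ and $k\geq0$. A sub-bimodule $B$ of $R^k$ has only finitely
many bimodule endomorphisms.
\end{lem}
\begin{proof}
By Theorem \ref{Central}, $J^{-1}=R$ for every non-zero ideal $J$ of $R$. In
particular, if $\theta\neq0$ is central in $R$ then
$\theta^{-1}\in(\theta R)^{-1}=R$. So the centre of $R$ meets the augmentation
ideal trivially, and equals $\Fp$.

A bimodule map $J\to R$ is left multiplication by some $\theta\in J^{-1}=R$,
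and left linearity forces $\theta$ to be central. Hence there are just $p$ such
maps. The sub-bimodules $B\cap R^i$, for $0\leq i\leq k$, filter $B$ with
factors isomorphic to ideals of $R$. So there are at most $p^k$ bimodule maps
$B\to R$, and at most $p^{k^2}$ bimodule maps $B\to R^k$.
\end{proof}

\subsection{Central denominators}\label{Denom}
We can now pass to characteristic zero.

\begin{prop}
If $I$ is a non-zero ideal of $\Lambda_G$, then $cI^{-1}\subseteq\Lambda_G$ for
some non-zero $c\in\Lambda_Z$.
\end{prop}
\begin{proof}
We first reduce to the case $G=\Gamma$. With $t$ running over coset
representatives for $\Gamma$ in $G$, the domain $\Lambda_G$ is the crossed
product $\bigoplus_tt\Lambda_\Gamma$. Inverting the non-zero elements of
$\Lambda_\Gamma$ gives a domain of finite dimension over a skewfield, so
$Q(\Lambda_G)=\bigoplus_ttQ(\Lambda_\Gamma)$. If $0\neq x\in I$, then
$x^{-1}=ys^{-1}$ with $y\in\Lambda_G$ and $0\neq s\in\Lambda_\Gamma$. Thus the
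ideal $I_0:=I\cap\Lambda_\Gamma$ contains $s=xy\neq0$. Comparing coefficients
of each $t$ gives $I^{-1}\subseteq\bigoplus_ttI_0^{-1}$, so it is enough to
treat $I_0$.

Assume then that $G=\Gamma$, and write $\Lambda=\Lambda_\Gamma$ and
$\Omega=\Omega_\Gamma$. After dividing $I$ by a power of $p$, we can find
$x\in I\setminus p\Lambda$. We must show that $\Lambda_Z$ does not act
faithfully on the bimodule
\[E:=I^{-1}/\Lambda.\]
By Lemma \ref{Inv}, $E$ has no $p$-torsion. Hence the finitely generated left
module $E'=\bigcap_np^nE$ satisfies $E'=pE'$, and $E'=0$ by Nakayama's Lemma.

Let $J\neq0$ be the image of $I$ in $\Omega$. If $\theta\in I^{-1}$ and
$y=py'\in I\cap p\Lambda$, then $(\theta y)x=p\,\theta(y'x)\in p\Lambda$, so
$\theta y\in p\Lambda$. Thus left multiplication by $\theta$ induces a right
$\Omega$-linear map $J\to\Omega$. This defines a bimodule map
$I^{-1}\to J^{-1}$, which extends $\Lambda\to\Omega$ and has kernel $pI^{-1}$.
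Consequently
\[E/pE\hookrightarrow J^{-1}/\Omega.\]
If $Z$ is trivial, Theorem \ref{Central} now gives $E=pE$, so $E=0$. Otherwise
$\Omega=\Omega_U[[z]]$ and $\Omega_Z=\Fp[[z]]$, and that theorem gives
$J^{-1}\subseteq z^{-k}\Omega$ for some $k\geq0$. So $E/pE$ embeds as an
$\Omega_U$-bimodule in $z^{-k}\Omega/\Omega\cong\Omega_U^k$.

Let $T$ be the ring of $\Lambda$-bimodule endomorphisms of $E$. As $E$ has no
$p$-torsion, $p^nT$ consists exactly of those endomorphisms with image in
$p^nE$. It follows that $\bigcap_np^nT=0$, and that $T/pT$ acts faithfully on
$E/pE$. By Lemma \ref{Finite}, $T/pT$ is finite. Since $\Zp$ is complete and
$T$ is $p$-adically separated, $T$ is a finitely generated $\Zp$-module. The
natural map $\Lambda_Z=\Zp[[z]]\to T$ therefore has a non-zero kernel.
\end{proof}

\subsection{Irreducible central elements}\label{Irred}
The next lemma allows us to use Lemma \ref{Inv} at every prime of $\Lambda_Z$.

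\begin{lem}
If $\pi\in\Lambda_Z$ is irreducible, then $\Lambda_G/\pi\Lambda_G$ is a domain.
\end{lem}
\begin{proof}
If $\pi$ is an associate of $p$, the quotient is the domain $\Omega_G$.
Otherwise, by Weierstrass preparation, the domain $D=\Lambda_Z/\pi\Lambda_Z$ is
free of finite rank over $\Zp$. So it lies in the ring of integers
$\mathcal{O}$ of a finite extension of $\Qp$. As $\Lambda_G=\Lambda_Z[[H]]$, we
get $\Lambda_G/\pi\Lambda_G\cong D[[H]]\subseteq\mathcal{O}[[H]]$, and the last
ring is a domain by \S\ref{Dom}.
\end{proof}

\subsection{Proof of Theorem \ref{Factor}}\label{ProofFactor}
Write $\Lambda=\Lambda_G$ and let $I$ be a non-zero ideal. Among the ideals of
$\Lambda$ of the form $f^{-1}I$ with $0\neq f\in\Lambda_Z$, choose a maximal
one $J$. Then $J\not\subseteq\pi\Lambda$ for every irreducible
$\pi\in\Lambda_Z$: otherwise maximality would give $\pi^{-1}J=J$, contradicting
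Nakayama's Lemma.

By Proposition \ref{Denom} there is a non-zero $c\in\Lambda_Z$ with
$cJ^{-1}\subseteq\Lambda$. Take one with as few irreducible factors as
possible. Suppose that $c=\pi c'$ with $\pi$ irreducible, and choose
$x\in J\setminus\pi\Lambda$. Every $\theta\in c'J^{-1}$ satisfies
$\theta\pi\in\Lambda$ and $\theta x\in\Lambda$, so $c'J^{-1}\subseteq\Lambda$
by Lemmas \ref{Inv} and \ref{Irred}. This contradicts the choice of $c$. Hence
$c$ is a unit and $J^{-1}=\Lambda$. \qed

\subsection{Prime c-ideals and the centre of $Q(\Lambda_H)$}\label{Primes}
We pause to recover \cite[Theorem 1.5]{Ar}, although it is not needed for
Theorem \ref{Main}. A \emph{c-ideal} is a non-zero ideal which is reflexive on
both sides.

\begin{cor}
The prime c-ideals of $\Lambda_G$ are the ideals $\pi\Lambda_G$ with $\pi$
irreducible in $\Lambda_Z$. The centre of $Q(\Lambda_H)$ is $\Qp$.
\end{cor}
\begin{proof}
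If $I=fJ$ as in Theorem \ref{Factor}, then $I^{-1}=f^{-1}\Lambda_G$, so $I$ is
a c-ideal exactly when $I=f\Lambda_G$. Factorising $f$ and using Lemma
\ref{Irred} gives the first assertion.

Now take $Z=1$. A central element $\theta$ of $Q(\Lambda_H)$ lies in $I^{-1}$
for the non-zero ideal $I=\{x\in\Lambda_H:\theta x\in\Lambda_H\}$, and so in
$\Lambda_H[1/p]$. The centre is thus a subfield of $\Lambda_H[1/p]$ containing
$\Qp$, and the augmentation map embeds it $\Qp$-linearly in $\Qp$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}\label{Proof}
Write $\Lambda=\Lambda_G$.

(a) Let $I=fJ$ be a non-zero ideal, factorised as in Theorem \ref{Factor}. If
$\theta I\subseteq I$, then $\theta J\subseteq J$, so
$\theta\in J^{-1}=\Lambda$. The condition $I\theta\subseteq I$ is handled by
symmetry, and $\Lambda$ is a maximal order by \S\ref{Crit}(b).

(b) Suppose that $mf=0$ for some non-zero $m\in M$ and non-zero
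$f\in\Lambda_Z$. The submodule $m\Lambda$ is not pseudo-null, so $q(m\Lambda)$
is a non-zero subobject of $q(M)$ whose annihilator contains $f$. Hence $q(M)$
is not completely faithful.

Conversely, suppose that $M$ is $\Lambda_Z$-torsionfree. Let $B$ be a
subquotient of $q(M)$, so that $B$ is a quotient of $q(M')$ for some submodule
$M'$ of $M$. Being central, $\Lambda_Z$ acts on every object of
$\mathcal{M}/\mathcal{C}$, compatibly with all morphisms. We claim that each
non-zero element of $\Lambda_Z$ acts on $B$ as an epimorphism.

It is enough to show that $M'/M'\pi$ is pseudo-null when $\pi\in\Lambda_Z$ is
irreducible. Any $m\in M'$ is killed by some non-zero $x\in\Lambda$. Since
$\bigcap_n\pi^n\Lambda=0$ and $M$ has no $\pi$-torsion, we may divide $x$ by a
power of $\pi$ and assume that $x\notin\pi\Lambda$. The image $\overline{m}$ of
$m$ in $M'/M'\pi$ is killed by both $\pi$ and $x$, so
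$\ann(\overline{m})^{-1}=\Lambda$ by Lemmas \ref{Inv} and \ref{Irred}. The claim
follows from \S\ref{Crit}(a).

Finally, suppose that $\Ann(B)\neq0$. Then $B\cong q(N)$ for a module $N$
killed by a non-zero ideal, which we write as $fJ$ using Theorem \ref{Factor}.
The module $Nf$ is killed by $J$, so it is pseudo-null, and $f$ acts on $B$ as
zero. Since $f$ also acts as an epimorphism, $B=0$. Thus $q(M)$ is completely
faithful. \qed

\end{document}
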